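\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Linear homotopies of maps from $S^3$ to $S^2$]{Linear homotopies of maps from the 3-sphere to the 2-sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berdnikov proved that homotopic $L$-Lipschitz maps $S^3\to S^2$ are joined by an $O(L)$-Lipschitz homotopy. We give a short proof that needs only the classical properties of the degree and the Hopf invariant. The homotopy is built skeleton by skeleton on a dyadic grid. Degrees are handled by rounding, and Hopf invariants by carrying in base $16$.
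\end{abstract}

\maketitle

\section*{Acknowledgments}

Several ideas below are borrowed. The theorem and the plan of doubling the scale step by step are due to Berdnikov~\cite{Ber}, who also remarked that his argument could be put in the language of obstruction theory. Writing the map at each scale as a slowly varying map followed by a self-map of the target is the idea of Berdnikov and Manin~\cite{BM}. Rounding a primitive of the degree cocycle, and bounding Lipschitz constants by using finitely many maps on cells, come from Chambers, Dotterrer, Manin and Weinberger~\cite{CDMW} and from Guth's account of their work~\cite{Guth}. Our grid is a Whitney decomposition, and our self-map is the classical Latt\`es map of the pillow; see~\cite[Chapter~1]{BoM}.

\setcounter{section}{-1}
\section{Introduction}

\subsection{Setting}

The subject of this note is the following theorem of Berdnikov~\cite{Ber} about maps between round unit spheres.

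\begin{theorem}\label{mainth}
There is a constant $C$ such that, for every $L\geqslant 1$, any two homotopic $L$-Lipschitz maps $f_0,f_1:S^3\to S^2$ are joined by a $CL$-Lipschitz homotopy $S^3\times[0,1]\to S^2$.
\end{theorem}

If small $L$ is allowed, the bound reads $C(L+1)$; two distinct constant maps show that the added constant is needed. The linear rate is optimal~\cite[Appendix]{Ber}.

The theorem answers a case of Gromov's question~\cite{Gro} on how large a homotopy must be in terms of the maps it connects. For maps $S^m\to S^n$ with $n$ odd or $m\leqslant 2n-2$, a linear bound was proved in~\cite{CDMW} by obstruction theory on a grid of mesh $1/L$. That method stops short of $S^3\to S^2$. An $L$-Lipschitz map can hold a Hopf invariant of order $L^4$ in one hemisphere and the opposite amount in the other, while only $O(L^3)$ cells of the grid on $S^3\times[0,1]$ separate the two halves. For null-homotopies in this case, a quadratic bound was obtained in~\cite{CMW} and an almost linear one in~\cite{Man}.

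\subsection{Earlier proofs}

We know of two proofs of the linear bound.

\begin{itemize}
\item Berdnikov~\cite{Ber} gathers the fibers of the map into thicker and thicker cables. This requires a calculus of linked, interlocked and twisted cables, with a metric estimate for every move.
\item Berdnikov and Manin~\cite[Theorem~A]{BM} obtain linear null-homotopies for all scalable targets, a class that includes $S^2$. Their null-homotopy passes through a sequence of maps that factor through scaling self-maps of the target. Both these maps and the homotopies between them are first constructed in Sullivan's minimal model, and then made geometric by Manin's shadowing principle~\cite{Man}. The scheme is developed further in~\cite{BGM}.
\end{itemize}

\subsection*{This paper}

The second proof is the closest to ours, and it is much more general. For $S^3\to S^2$ we show that its machinery can be dropped: we use no minimal models, differential forms, shadowing or coisoperimetric inequalities, and no cables either. No result of the papers above is used.

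Two choices make this possible. First, our scaling maps are the iterates of a single map, so consecutive scales fit together exactly. Second, we treat all scales at once, one skeleton at a time. The Hopf invariants can then be ignored until the whole $3$-skeleton is built. At that point they are integers written in the $4$-cells, and they are removed by division with remainder.

\section{Overview}

Polyhedra carry their path metrics, so a continuous map that is $K$-Lipschitz on each cell is $K$-Lipschitz. For an integer $N\geqslant 1$ put
\[
X=\partial[0,2^N]^4,\qquad
W=\bigl(X\times[1,2^N]\bigr)\cup\bigl([0,2^N]^4\times\{2^N\}\bigr).
\]
Thus $X$ is a $3$-sphere tiled by unit cubes, and $W$ is a cylinder closed by a lid. It is a $4$-ball, and we identify its boundary $X\times\{1\}$ with $X$. The theorem follows quickly from the next statement (see Section~\ref{sec:theorem}).

\begin{lemma}\label{main}
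Let $f:X\to S^2$ be a null-homotopic $K$-Lipschitz map that sends all edges of the unit cubes to the base point. Then $f$ extends to a map $F:W\to S^2$ whose Lipschitz constant is bounded in terms of $K$ alone.
\end{lemma}

We cut $W$ into boxes that have size about $2^k$ at height $2^k$. On the $k$-th layer $F$ will be $r^k\circ g_k$, where $r:S^2\to S^2$ is $2$-Lipschitz of degree $4$, and $g_k$ is $O(2^{-k})$-Lipschitz. The map $r^k$ multiplies degrees by $4^k$ and Hopf invariants by $16^k$. So in the $k$-th layer the degrees of $F$ must be bounded multiples of $4^k$, and the Hopf invariants must be bounded multiples of $16^k$.

\begin{itemize}
\item A square of side $2^k$ in $X$ has degree $O(4^k)$ to begin with, so the degrees only need rounding.
\item Each box passes its Hopf invariant to the box above it, except for a remainder, which goes to a neighbor. A box collects from $8$ boxes below, but counts in units that are $16$ times larger. Since $8<16$, the numbers stay bounded.
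\end{itemize}

The picture shows the grid with two dimensions omitted. The arrows show how the Hopf invariants leave the layer $W_1$.

\begin{center}
\begin{tikzpicture}[scale=0.5]
\foreach \y in {2,4,8} \draw (0,\y)--(16,\y);
\draw[very thick] (0,1)--(16,1);
\foreach \x in {0,...,16} \draw (\x,0.85)--(\x,1.15);
\foreach \x in {0,2,...,16} \draw (\x,1)--(\x,2);
\foreach \x in {0,4,...,16} \draw (\x,2)--(\x,4);
\foreach \x in {0,8,16} \draw (\x,4)--(\x,8);
\foreach \x in {2,6,10,14} \draw[->,very thick] (\x,3.2)--(\x,5);
\foreach \x in {4,8,12} \draw[->] (\x-0.8,3)--(\x+0.8,3);
\node[left] at (0,1.5) {$W_0$};
\node[left] at (0,3) {$W_1$};
\node[left] at (0,6) {$W_2$};
\node[below] at (8,0.8) {$X$};
\end{tikzpicture}
\end{center}

\section{Scaling and filling}

\subsection{The Hopf invariant}

Write $H(g)$ for the Hopf invariant of a map $g$ from an oriented $3$-sphere to $S^2$. We use the following classical facts; see~\cite[\S4.2 and \S4.B]{Hat}.

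\begin{enumerate}
\item[(H1)] The degree and $H$ give isomorphisms $\pi_2(S^2)\cong\Z$ and $\pi_3(S^2)\cong\Z$.
\item[(H2)] $H(u\circ g)=(\deg u)^2H(g)$ for any $u:S^2\to S^2$.
\item[(H3)] Let $P$ be a $4$-ball or $S^3\times[0,1]$, oriented and divided into cells, and let $F$ map its $3$-skeleton $P^{(3)}$ to $S^2$. Then the sum of $H(F|_{\partial Q})$ over the $4$-cells $Q$ equals the sum of the Hopf invariants of $F$ on the components of $\partial P$.
\end{enumerate}

In (H3) all boundaries have the induced orientation. It holds because $P^{(3)}$ is $2$-connected, so that $\pi_3(P^{(3)})=H_3(P^{(3)})$ by the Hurewicz theorem, and in this group $\sum\partial Q=\partial P$.

\subsection{The doubling map}

The quotient of $\R^2$ by the maps $x\mapsto\pm x+v$, $v\in\Z^2$, consists of two squares glued along their boundaries. Sending the squares to the two hemispheres gives a bi-Lipschitz homeomorphism with the round sphere. From now on $S^2$ has this quotient metric, and the base point $*$ is the image of $0$.

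The map $x\mapsto 2x$ descends to a map
\[
r:S^2\to S^2,\qquad r(*)=*,
\]
which is $2$-Lipschitz. A generic point has four preimages, all positive, so $\deg r=4$. Hence the iterate $r^k$ is $2^k$-Lipschitz and multiplies Hopf invariants by $16^k$.

\subsection{Filling a box}

The \textbf{core} of a rectangular box is the concentric box of half the size.

\begin{lemma}\label{fill}
For every $K$ there is $K'$ with the following property. Let $c$ be a box of dimension $d\in\{2,3,4\}$, each of whose sides has length $s$ or $2s$, and let $g:\partial c\to S^2$ be $K/s$-Lipschitz.
\begin{enumerate}
\item[(a)] If $d=4$, then $|H(g)|\leqslant K'$.
\item[(b)] If $g$ is null-homotopic, it has a $K'/s$-Lipschitz extension to $c$ that sends the core to $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling and bi-Lipschitz changes of metric, we may assume that $s=1$, that $c=[-1,1]^d$, and that $S^2$ is the unit sphere in $\R^3$. By the Arzel\`a--Ascoli theorem, the $K$-Lipschitz maps $\partial c\to S^2$ form a compact set in the uniform norm. Uniformly close maps are homotopic. So this set meets finitely many homotopy classes, which proves (a), and its null-homotopic members form a compact subset $Z$.

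Each $g\in Z$ has a continuous extension to $c$ that sends the core to $*$. Approximate it by a piecewise linear map to $\R^3$ and project to the sphere. This gives a Lipschitz map $G:c\to S^2$, equal to $*$ on the core, with $|g-G|<1/2$ on $\partial c$. The last condition is open in $g$, so finitely many maps $G$ serve all of $Z$. Given $g$, choose $G$ from this finite list and set
\[
u(x)=G(x)+\max\bigl(2\|x\|_\infty-1,\,0\bigr)\cdot(g-G)\bigl(x/\|x\|_\infty\bigr),
\]
the second term being zero on the core. Then $|u|\geqslant 1/2$, and the Lipschitz constant of $u$ is bounded in terms of $K$. The map $u/|u|$ is the extension we want.
\end{proof}

Finally, for each $m\in\Z$ we fix Lipschitz maps
\[
\alpha_m:([0,1]^2,\partial[0,1]^2)\to(S^2,*),\qquad
\beta_m:([0,1]^3,\partial[0,1]^3)\to(S^2,*)
\]
of degree $m$ and of Hopf invariant $m$, respectively. We transfer them to other oriented boxes by affine maps. They need no estimates, because only boundedly many values of $m$ will occur.

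\section{Definitions}

In this section and the next, $f$ is as in Lemma~\ref{main}. Constants in $O(\cdot)$ depend only on $K$, and never on $f$, $N$ or $k$.

\subsection{Definition of the grid}

For $0\leqslant k\leqslant N$ let $X_k$ be the subdivision of $X$ into cubes of side $2^k$. The cells of $W$ of \textbf{level} $k$ are
\begin{itemize}
\item the horizontal cells $\sigma\times\{2^k\}$, where $\sigma$ is a cell of $X_k$;
\item for $k<N$, the vertical cells $\sigma\times[2^k,2^{k+1}]$, where $\sigma$ is a cell of $X_{k+1}$;
\item for $k=N$, the lid $[0,2^N]^4\times\{2^N\}$.
\end{itemize}
A cell of level $k$ is a box with sides $2^k$ or $2^{k+1}$, and its boundary is a union of cells of levels $k$ and $k+1$. The \textbf{layer} $W_k$ is the union of the closed cells of level $k$. So $W_k=X\times[2^k,2^{k+1}]$ for $k<N$, and $W_N$ is the lid.

A $4$-cell of level $k<N$ has six \textbf{walls}. These are vertical $3$-cells of level $k$, each shared with a neighbor in the same layer. It also has a \textbf{roof}, a horizontal $3$-cell of level $k+1$, shared with a $4$-cell of level $k+1$. Every $4$-cell of positive level, including the lid, rests on eight roofs.

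\subsection{Definition of a tower}

\begin{definition}
A \textbf{tower} over the $d$-skeleton $W^{(d)}$ is a family of continuous maps $g_k:W_k\cap W^{(d)}\to S^2$, $0\leqslant k\leqslant N$, such that, wherever the maps are defined,
\begin{enumerate}
\item $g_0=f$ on $\partial W$;
\item $g_{k-1}=r\circ g_k$ on $W_{k-1}\cap W_k$, for $k\geqslant 1$;
\item $g_k$ is $O(2^{-k})$-Lipschitz on each cell.
\end{enumerate}
\end{definition}

By (2), the maps $r^k\circ g_k$ fit together into one map $F:W^{(d)}\to S^2$. It agrees with $f$ on $\partial W$ by (1), and it is $O(1)$-Lipschitz on each cell by (3). So Lemma~\ref{main} will follow once we have a tower over $W^{(4)}=W$.

On the cells of $\partial W$ we always use $f$. To extend or change a tower on any other cell of level $k$, it is enough to specify $g_k$ there. If the cell also lies in $W_{k-1}$, then (2) determines $g_{k-1}$ on it, and (3) holds for $g_{k-1}$ with the same constant because $r$ is $2$-Lipschitz. In particular, Lemma~\ref{fill}(b) gives the following.

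\begin{lemma}\label{extend}
Let $d\in\{3,4\}$. Suppose that in a tower over $W^{(d-1)}$ the map $g_k|_{\partial c}$ is null-homotopic for every $k$ and every $d$-cell $c$ of level $k$. Then the tower extends over $W^{(d)}$, with the cores of all $d$-cells not in $\partial W$ sent to $*$. \qed
\end{lemma}

\section{Proof of the main lemma}

Over the $1$-skeleton let every $g_k$ be the constant map to $*$.

\subsection{Rounding the degrees}

Since $f$ sends the edges of $X_0$ to $*$, it has a degree $w(\sigma)$ on each oriented unit square $\sigma$. Comparing areas gives $w(\sigma)=O(1)$. The cochain $w$ is a cocycle, because $f$ is defined on the $3$-cubes. As $H^2(X;\Z)=0$, we have $w=\delta a$ for an integer $1$-cochain $a$ on $X_0$. No bound on $a$ is needed.

The projection $p:X\times[1,2^N]\to X$ induces a chain map to the cellular chains of $X_0$. It kills the vertical cells, and it sends a horizontal cell to the sum of the unit cells beneath it. Fix an orientation of each edge of $W$, and define an integer $1$-cochain $b$ on $W$ by
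\[
b(e)=4^k\bigl\lfloor a(pe)/4^k\bigr\rfloor\qquad\text{for an edge $e$ of level $k$.}
\]

Let $c$ be a $2$-cell of level $k$. Its boundary has at most five edges, all of level $k$ or $k+1$. On each of them $b(e)$ is a multiple of $4^k$ and differs from $a(pe)$ by less than $4^{k+1}$. Also, $pc$ is either zero or a sum of $4^k$ unit squares. Therefore $\delta b(c)$ is a multiple of $4^k$, and
\[
|\delta b(c)|\leqslant|w(pc)|+5\cdot4^{k+1}=O(4^k).
\]
If $c$ is not in $\partial W$, let $g_k$ on $c$ be $\alpha_m$, where $m=4^{-k}\delta b(c)=O(1)$. This defines a tower over $W^{(2)}$, and
\[
\deg(g_k|_c)=4^{-k}\delta b(c)\qquad\text{for every $2$-cell $c\subset W_k$.}
\]
Indeed, on $\partial W$ this holds because $b=a$ there, and on the cells of level $k+1$ it holds because $\deg r=4$.

On the boundary of a $3$-cell $\tau$ of level $k$, the degree of $g_k$ is thus $4^{-k}\delta b(\partial\tau)=0$. By (H1) and Lemma~\ref{extend}, the tower extends over $W^{(3)}$.

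\subsection{Carrying the Hopf invariants}

Orient $W$, and define the \textbf{charge} of a $4$-cell $Q$ of level $k$ to be
\[
H(F|_{\partial Q})=16^kH(g_k|_{\partial Q}).
\]
It is a multiple of $16^k$. By Lemma~\ref{fill}(a), its absolute value is at most $16^kM$ for some $M=O(1)$. By (H3), the sum of all charges is $\pm H(f)=0$. We will make every charge zero.

Let $\tau$ be a wall or a roof, of level $j$. The map $g_j$ is constant on the core of $\tau$, so we may replace it there by $\beta_m$. Then $F$ becomes $r^j\circ\beta_m$ on the core, a map of Hopf invariant $16^jm$. The two $4$-cells adjacent to $\tau$ induce opposite orientations on it, so their charges change by $16^jm$ and $-16^jm$. We can therefore \emph{send any multiple of $16^j$ across $\tau$}. We still have a tower afterwards, provided that each $\tau$ is used at most once and always with $m=O(1)$.

Treat the layers in the order $k=0,1,\dots,N-1$. Within a layer, list the $4$-cells so that each one except the last shares a wall with a later one. For example, list them by decreasing distance from a fixed cell in the adjacency graph of the layer, which is connected. When the turn of a cell comes, its charge $q$ is a multiple of $16^k$. Divide with remainder, rounding toward zero:
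\[
q=16^{k+1}m+16^kn,\qquad |16^{k+1}m|\leqslant|q|,\qquad |n|<16.
\]
Send $16^{k+1}m$ through the roof, and send $16^kn$ through a wall to a later neighbor. The cell now has charge zero, and it never receives anything again. The charges of level $j$ remain multiples of $16^j$ for every $j$, and no wall or roof is used twice.

The last cell of the layer has no later neighbor, but it does not need one. At its turn, all other cells of level at most $k$ have charge zero, all higher charges are multiples of $16^{k+1}$, and the total is zero. Hence $n=0$. Likewise, when all the layers are done, the lid has charge zero.

It remains to bound $m$. Put $B=2M+192$. We claim that $|q|\leqslant16^kB$ at the turn of every cell of level $k$. The charge $q$ consists of the initial charge, at most six remainders received through walls, and at most eight contributions from below (none if $k=0$). By induction on $k$,
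\[
|q|\leqslant 16^kM+6\cdot16^{k+1}+8\cdot16^{k-1}B=16^k\Bigl(M+96+\frac B2\Bigr)=16^kB.
\]
Thus $|m|\leqslant B/16$ and $|n|<16$ throughout, and we still have a tower over $W^{(3)}$.

Now $H(g_k|_{\partial Q})=0$ for every $4$-cell $Q$ of level $k$. By (H1) and Lemma~\ref{extend}, the tower extends over $W$. This proves Lemma~\ref{main}. \qed

\section{Proof of the main theorem}\label{sec:theorem}

Here the constants in $O(\cdot)$ are absolute.

First we reduce to an extension problem on a ball. Cut $S^3$ into closed hemispheres $D_+$ and $D_-$, and let $o$ be the center of $D_-$. On $D_-\times[0,1]$ define a homotopy from $f_0$ to $f_1$ in three stages. Precompose $f_0$ with the geodesic contraction of $D_-$ to $o$, follow a shortest path from $f_0(o)$ to $f_1(o)$, and undo the contraction using $f_1$. This homotopy is $O(L)$-Lipschitz, since $L\geqslant1$.

Together with $f_0$ and $f_1$, it gives an $O(L)$-Lipschitz map $\varphi$ on the boundary of the $4$-ball $D_+\times[0,1]$. Apply (H3) to $S^3\times[0,1]$ with the two $4$-cells $D_\pm\times[0,1]$. One of them is already filled, so
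\[
H(\varphi)=\pm\bigl(H(f_1)-H(f_0)\bigr)=0.
\]
It suffices to find an $O(L)$-Lipschitz extension of the null-homotopic map $\varphi$ to this ball.

The ball is bi-Lipschitz homeomorphic to $\partial[0,1]^5$ with one open facet removed. Fix such a homeomorphism, choose $N\geqslant1$ with $L\leqslant2^N\leqslant2L$, and rescale by $2^N$. The ball becomes $(X\times[0,1])\cup W$, and $\varphi$ becomes an $O(1)$-Lipschitz map on $X\times\{0\}$.

Next we extend $\varphi$ over the collar $X\times[0,1]$, one cell of $X_0$ at a time.
\begin{itemize}
\item For a vertex $v$, map $v\times[0,1]$ to a shortest path from $\varphi(v)$ to $*$.
\item For an edge $e$, send $e\times\{1\}$ to $*$. Fill the square $e\times[0,1]$ by Lemma~\ref{fill}(b), using that $S^2$ is simply connected.
\item For each square $\sigma$, and then for each $3$-cube $\sigma$, precompose the map already defined with a fixed Lipschitz retraction
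\[
\sigma\times[0,1]\to(\sigma\times\{0\})\cup(\partial\sigma\times[0,1]).
\]
\end{itemize}
This extension is $O(1)$-Lipschitz. Its restriction $f$ to $X\times\{1\}$ is null-homotopic and sends all edges to $*$, so Lemma~\ref{main} extends it to an $O(1)$-Lipschitz map on $W$. Scaling back multiplies the Lipschitz constant by $2^N\leqslant2L$, and Theorem~\ref{mainth} follows. \qed

\end{document}
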